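\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sB}{\mathsf B}
\newcommand{\sP}{\mathsf P}

\title{Finitely presented near-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p$, prime or zero, we construct an infinite near-field of characteristic $p$ whose affine group is finitely presented. Thus infinite finitely presented sharply $2$-transitive groups exist in every characteristic, and they can be taken to be split. The multiplicative group of the near-field is also finitely presented, and it can be made to contain any given finitely generated torsion-free group with solvable word problem. The proof carries the noise of Wagner's malnormal Higman embedding theorem over from groups to modules.
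\end{abstract}

\maketitle

\section{Introduction}

A commutative field whose multiplicative group is finitely generated must be finite. We show that for near-fields, which satisfy only one distributive law, even a finite presentation of the whole affine group does not force finiteness.

\begin{thmA}
Let $k$ be a prime field and let $\Gamma$ be a finitely generated torsion-free group with solvable word problem. There is an infinite group $A$ acting linearly on a $k$-vector space $V_\infty$ such that:
\begin{enumerate}
\item $A$ acts freely and transitively on $V_\infty\setminus\{0\}$;
\item $A$ and $V_\infty\rtimes A$ are finitely presented;
\item $\Gamma$ embeds in $A$.
\end{enumerate}
\end{thmA}

\begin{corB}
Let $p$ be a prime or zero.
\begin{enumerate}
\item There is an infinite near-field of characteristic $p$ with finitely presented affine group. In particular, there is an infinite finitely presented sharply $2$-transitive group of characteristic $p$.
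\item A finitely generated torsion-free group has solvable word problem if and only if it embeds in the multiplicative group of such a near-field.
\end{enumerate}
\end{corB}

\subsection{Background}

A \emph{near-field} is an abelian group with a multiplication which makes the non-zero elements a group and satisfies $a(b+c)=ab+ac$ and $0a=0$. Its \emph{affine group} consists of the maps $x\mapsto ax+b$ with $a\ne0$. This group is \emph{sharply $2$-transitive}: it acts freely and transitively on ordered pairs of distinct points. Sharply $2$-transitive groups of this form are called \emph{split}. Any sharply $2$-transitive group has a characteristic. It is $2$ if involutions have no fixed points. Otherwise it is the order of a product of two distinct involutions, with $0$ standing for infinite order. In the split case it is the characteristic of the near-field.

Zassenhaus \cite{Z} classified the finite near-fields and showed that finite sharply $2$-transitive groups split. All groups of characteristic $3$ split as well \cite{Kerby}. Non-split groups were found by Rips, Segev and Tent in characteristic $2$ \cite{RST}, by Rips and Tent in characteristic $0$ \cite{RT}, and by Amelio, Andr\'e and Tent in large prime characteristic \cite{AAT}.

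The first infinite finitely generated examples are due to Andr\'e and Guirardel \cite{AG}. They are non-split, have characteristic $0$, and are limits of infinite sequences of small cancellation quotients. Virtually free examples, of characteristic $2$, arise in the work of de la Nuez Gonz\'alez and Sullivan \cite{NS}. See also \cite{AA} for non-split subgroups of $\mathrm{SL}_n(\mathbb Z)$. To our knowledge, two questions were left open:
\begin{itemize}
\item Can an infinite \emph{split} sharply $2$-transitive group be finitely presented, or even finitely generated?
\item Is there an infinite finitely presented sharply $2$-transitive group of characteristic \emph{other than $2$}?
\end{itemize}
Corollary B answers both, in every characteristic. For skew fields the first question is a well-known problem (see the introduction of \cite{AG}), about which we make no claim.

The closest earlier construction is in OpenAI's proof of the Boone--Higman conjecture \cite{OAI}. It gives finitely presented affine groups over $\mathbb F_2$ which are $2$-transitive. Their linear parts contain elementary matrices, so the actions are far from sharp.

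\subsection{Proof of Corollary B}

Take $A$ and $V_\infty$ from Theorem A and fix $v\neq0$. The rules $(gv)\cdot w=gw$ and $0\cdot w=0$ make $V_\infty$ a near-field with multiplicative group $A$ and affine group $V_\infty\rtimes A$. This proves (1) and one half of (2).

Conversely, suppose that the affine group of a near-field is finitely presented, and let $v$ be a non-trivial translation. An element $g$ of the multiplicative group is non-trivial exactly when $gvg^{-1}v^{-1}$ is conjugate to $v$. So both $g=1$ and $g\neq1$ are semi-decidable. \qed

\subsection{Approach}

Transitivity on non-zero vectors is an infinite family of linear relations, and we need a machine to derive them from finitely many. The machines in the usual proofs of Higman's theorem \cite{H} have rules that commute with the data. In a module such a rule fixes a vector, which is exactly what a near-field forbids.

Wagner \cite{W} met the same obstacle in proving that Higman embeddings can be malnormal. His remedy is \emph{noise}. A rule does not commute with a tape letter but leaves a word beside it. These words freely generate a subgroup, so no non-trivial history restores the tape. The machine later removes the noise it has made.

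We use this idea twice. Section \ref{s:initial} gives a short form of Wagner's embedding in which double cosets are decidable. In Section \ref{s:main} the noise is linear. One machine rewrites a vector as the value of a cocycle on a fresh noise word, and a second machine adds up translates of these values. The noise cancels in the sum, and the desired relation remains.

Other ingredients are also borrowed. Orbits are merged by free generators, as in \cite{RST}. An ascending HNN extension lets a machine act on its own generators, as in \cite{OS}. From \cite{OAI} we take the direct limit of modules with a shift, and the use of the recursion theorem together with an induction on length.

\subsection{Organization of the article}

Section \ref{s:prelim} collects facts about small cancellation and HNN extensions. Sections \ref{s:initial} and \ref{s:aux} produce a universal machine group $M$, and Section \ref{s:ambient} produces $A$. Section \ref{s:main} describes the linear machine. Sections \ref{s:modules} and \ref{s:orbits} construct the module and determine its orbits. Theorem A is proved in Section \ref{s:proof}.

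\section{Preliminaries}\label{s:prelim}

We write $F(Y)$ for the free group on $Y$ and $|g|_G$ for word length. A subgroup $S\le T$ is \emph{effectively malnormal} if it is malnormal and the relations $t\in S$ and $t'\in StS$ are decidable.

Put $C=k^\times$. A \emph{$C$-group} is a group containing $C$ as a central subgroup. Lengths in a $C$-group $G$ are measured in $G/C$.

\subsection{Names}

For $l\ge1$ let
\[W_l(a,b)=\prod_{j=1}^{1000}(ab)^{1000l+j}\,b.\]
A subword containing two occurrences of $b^2$ determines $l$ and its own position. Hence a word occurring at two different places in this family makes up less than $1/200$ of any $W_l$ that contains it.

Let $\Pi$ be the free product of groups $H_i$ and a further free product $\Pi_0$. Let $X_i$ be a generating family of $H_i$, possibly containing trivial elements. Give each $x\in X_i$ a \emph{name} $W_x\in\Pi_0$. Assume that the relators $x^{-1}W_x$ satisfy $C'(1/30)$ over the free product and are not proper powers, and let $G$ be the quotient.

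We use three standard facts \cite[Ch.~V, Theorems 9.3 and 10.1]{LS}. The factors embed in $G$. If they are torsion-free, so is $G$. The reduced form of a non-trivial element of the kernel contains more than $9/10$ of a cyclic shift of a relator or its inverse.

The \emph{weight} of a word in $X_i$ is the total number of syllables in the names of its letters. Let $\wt(h)$ be the least weight of a word representing $h\in H_i$.

\begin{lemma}\label{names}
Let $w,w'\in\Pi_0$ have at most $n$ syllables, where $n\geq1$.
\begin{enumerate}[label=(\alph*)]
\item If $w$ represents $h\in H_i$, then $\wt(h)\le3n$.
\item Dehn's algorithm decides whether $w=1$ in $G$. In the groups $H_i$ it only tests words of weight at most $3n$.
\item If $hwh'=w'$ with $h\in H_i$ and $h'\in H_j$, then either $\min(\wt h,\wt h')\le3n+3$, or $i=j$ and $w$ represents an element of $H_i$.
\item Suppose that each $H_i$ is torsion-free and has finitely many elements of each weight. Then, outside the exceptional case of (c), the pair $(h,h')$ is unique.
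\end{enumerate}
\end{lemma}

In (b) we assume that we can compute in $\Pi_0$ and list the relators that might apply to a given word. This will be evident in each application.

\begin{proof}
Run Dehn's algorithm on $wh^{-1}$, on $w$, or on $hwh'w'^{-1}$. Keep each syllable from a factor $H_i$ as a formal word in $X_i$ and the symbols $h,h'$. A step using the relator of $x$ shortens the word by at least $4/5$ of the weight of $x$. It inserts at most one letter $x^{\pm1}$, or else deletes a syllable which matches $x^{\pm1}$. So the letters inserted or matched have total weight at most $5/4$ of the initial length. Any relator being tested has a name at most $10/9$ as long as the current word, and (b) follows.

In (a) and (c) the word ends up empty. Consider the first deletion of a syllable containing a symbol. That syllable is trivial or matches a letter. If it contains one symbol, this symbol is a product of inserted and matched letters, which gives the bounds. If it contains both, then $i=j$. In that case the part of the word between the symbols, which has represented $w$ throughout, is a word in $X_i$.

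For (d), two solutions give $hwh'=w$ with $h,h'\ne1$. Then $h^mwh'^m=w$ for all $m$, contradicting (c).
\end{proof}

\begin{lemma}\label{central}
Let $H$ be a $C$-group with generating family $X$. Name the elements of $X$ by distinct words $W_l(a_1,a_2)$, and let $G$ be the quotient of $H*_C(C\times F(a_1,a_2))$ by the relators $x^{-1}W_x$. Then $H$ embeds in $G$, and $G/C$ is the group considered above for $H/C$ and $\Pi_0=\gen{a_1}*\gen{a_2}$.
\end{lemma}

\begin{proof}
Modulo $C$, the relators and their inverses are pairwise non-conjugate, and each generates its own centralizer. Since $C$ is central, distinct conjugates of them therefore remain distinct modulo $C$. So pieces map to pieces, and $C'(1/30)$ holds over the amalgam of $H$, $C\times\gen{a_1}$ and $C\times\gen{a_2}$ along $C$. Under this condition the factors embed \cite[Ch.~V, Theorem 11.2]{LS}.
\end{proof}

\subsection{Ropes}

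The next lemma concerns the HNN extension in Higman's rope trick.

\begin{lemma}\label{rope}
Let $Q$, $M$ and $L\le M$ be finitely generated, with $|l|_L\le c|l|_M$ for some $c\geq1$ and all $l\in L$. Let $\psi:L\to Q$ take generators to elements of length at most $1$, and put
\[P=\gen{Q\times M,\ s\mid sls^{-1}=\psi(l)\,l\quad(l\in L)}.\]
If a word of length $n$ represents $(g,m)\in Q\times M$, then $|g|_Q\le cn$ and $|m|_M\le n$. If $M$ has solvable word problem, then words of length $n$ can be tested for triviality in $P$ by testing words of length at most $2cn$ in $Q$.
\end{lemma}

\begin{proof}
Let $\pi:P\to M$ kill $Q$ and $s$. Split the word into letters of $Q\times M$ and outermost pinches $s^{\pm1}\cdots s^{\mp1}$. A pinch has value $l$ or $\psi(l)l$, where $l$ is its image under $\pi$. So it contributes at most $c$ times its length to $g$. The same bound applies to every subword examined in Britton reduction, and membership in $L$ is decidable.
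\end{proof}

\subsection{Parameters}

A positive integer $c_0$ is fixed in Section \ref{s:aux}. After that we put
\[\varepsilon=1/(50c_0),\qquad \lambda=3(c_0+1)/\varepsilon,\qquad N=24c_0.\]

\section{Initial Embedding}\label{s:initial}

We use one form of Higman's theorem as a black box. Every finitely generated group with solvable word problem is an undistorted subgroup of a finitely presented group with solvable word problem (\cite[Theorem A]{W}; see also \cite{BORS}).

\begin{lemma}\label{torsionfree}
If the given group $Q$ is torsion-free, the overgroup can be chosen torsion-free.
\end{lemma}

\begin{proof}
Write $Q=F_0/R$ with $F_0$ free of finite rank, and let $Q_1$ be an overgroup as above. By the Rips construction \cite{Rips}, $Q_1=G_1/N_1$ with $G_1$ torsion-free hyperbolic and $N_1$ finitely generated. The group $M_1=(G_1*_{N_1}G_1)\times F_0$ is finitely presented and torsion-free, and has solvable word problem.

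Let $L=F_0*_RF_0$. Map it to $M_1$ using a lift $F_0\to G_1$ in the first coordinate and the folding map $L\to F_0$ in the second. The kernel of $L\to Q*Q$ is $R$, on which folding is injective. So $L$ embeds in $M_1$. If $l\in L$ has length $n$ in $M_1$, its image in $Q*Q\le Q_1*Q_1$ lifts to a word $l_0$ of length $O(n)$. Folding shows that $l_0^{-1}l\in R$ also has length $O(n)$. So $L$ is undistorted.

Apply Lemma \ref{rope}, with $\psi$ the quotient map on the first copy of $F_0$ and trivial on the second. The relators of $Q$ follow from those of $M_1$ and the finitely many relations defining the commutation and the action of $s$. So $P$ is finitely presented, and it has the other required properties.
\end{proof}

\begin{lemma}\label{noisy}
Let $D_1,D_2,\dots$ be a computable sequence of finitely generated torsion-free groups with uniformly solvable word problem. Let $F$ be free of finite rank, and let $r_j:D_j\to F$ be uniformly computable homomorphisms taking generators to elements of length at most $1$.

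Then there are a finitely presented torsion-free group $M$ with solvable word problem, a constant $c_0$, and computable embeddings $D_j\le M$ such that:
\begin{enumerate}[label=(\alph*)]
\item the $r_j$ extend to one homomorphism $r:M\to F$, which takes generators to elements of length at most $1$;
\item $|d|_{D_j}\le c_0|d|_M$ for all $j$ and all $d\in D_j$;
\item $D_j$ is effectively malnormal in $M$, uniformly in $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The tape.} Take the generating sets $X_j$ to be closed under inversion. Let $\cA$ consist of letters $a_1,a_2$ and a letter $b_f$ for each $f\in F$ of length at most $1$. For $x\in X_j$ put $W_x=W_l(a_1,a_2)\,b_{r_j(x)}$, with a different $l$ for each pair $(j,x)$. List the non-empty positive relators of all the $D_j$ and replace each letter $x$ by $W_x$. This gives positive words $R_1,R_2,\dots$ over $\cA$.

\emph{Histories.} Let $\Theta$ consist of a letter $\theta_y$ for each $y\in\cA\cup\{z_1,z_2\}$ and two padding letters $\theta',\theta''$. Assign distinct words $\bar\theta=W_l(z_1,z_2)$ to the letters $\theta\in\Theta$. Let $F(\Theta)$ act on $F(\cA)*F(z_1,z_2)$ by the noisy rules
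\[\theta(a)=a\bar\theta\quad(a\in\cA),\qquad\theta(z_i)=z_i.\]
Define $c$ on $F(\Theta)$ by $c(hh')=c(h)\,h(c(h'))$, $c(\theta_y)=y$ and $c(\theta')=c(\theta'')=1$.

We claim that any word $w$ in which letters of $\cA$ occur only positively is a value of $c$, and that a preimage can be computed. This is clear for $w\in F(z_1,z_2)$. Otherwise write $w=\nu aw_1$ with $\nu=c(h_0)\in F(z_1,z_2)$. For $h=h_0\theta_a$, the word $c(h)^{-1}w$ has one letter of $\cA$ fewer than $w$, and so does its image under $h^{-1}$. By induction that image is some $c(h')$, and then $c(hh')=w$.

\emph{The machine.} Choose $h_i$ with $c(h_i)=R_i$. Append to $h_i$ a word $W_l(\theta',\theta'')$ at least $100$ times as long, with $l$ increasing in $i$. This does not change $c(h_i)$. Now $Q=\gen{\Theta\mid h_1,h_2,\dots}$ satisfies $C'(1/6)$, is torsion-free, and has solvable word problem. Name each $\theta$ by $\bar\theta$ and apply Lemmas \ref{names} and \ref{torsionfree}. We obtain a finitely presented torsion-free group $M_0$ with solvable word problem, containing elements $z_1,z_2$, in which $Q$ is embedded without distortion by $\theta\mapsto\bar\theta$.

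\emph{The group.} Let $\Pi_0=F(\cA)*\bar M_0$, where $m\mapsto\bar m$ identifies $M_0$ with a second copy $\bar M_0$. Let $M_0$ act on $\Pi_0$ by $m(a)=a\bar m$, fixing $\bar M_0$. We regard $c$ as taking values in $\Pi_0$, reading $z_i$ as $\bar z_i$. Take a copy $D_j^m$ of $D_j$ for each $j$ and each $m\in M_0$, and name its generator $x$ by $m(W_x)$.

Condition $C'(1/30)$ holds. For relators with the same $m$ this follows from the choice of the $W_l$. Relators with different $m$ have different noise syllables $\bar m$, so their common pieces have at most three syllables. Let $T$ be the quotient. It is torsion-free and has solvable word problem, and $M_0$ acts on it. Put $B=T\rtimes M_0$ and identify $D_j$ with $D_j^1$. The maps $r_j$ extend to $B$ by sending $b_f$ to $f$ and the other generators to $1$.

Since $c(h_i)=R_i$ is trivial in $T$, the formula $\sigma(h)=c(h)h$ defines a homomorphism $\sigma:Q\to B$. Set
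\[M=B*_Q(M_0\times F),\]
where $h\in Q$ is identified with $\sigma(h)\in B$ and with $(h,r\sigma(h))\in M_0\times F$. The two projections to $M_0$ combine to a homomorphism $\pi:M\to M_0$. It is injective on the edge group and kills every $D_j$. It makes membership in the edge group decidable, so $M$ has solvable word problem. Clearly $M$ is torsion-free and (a) holds.

To present $M$, take presentations of $M_0$, $\bar M_0$ and $M_0\times F$, the action of the generators of $M_0$, and the amalgamation of the letters of $\Theta$. These finitely many relations give $\sigma(h_i)=1$, hence $R_i=1$, hence $m(R_i)=1$ for all $m$. So they suffice.

\emph{Proof of (b).} A word of length $n$ representing an element of $B$ splits into letters of $B$ and subwords representing elements $\sigma(h)$. Here $h$ is the image of the subword under $\pi$, and $\sigma(h)$ is a word with at most $|h|_Q$ letters from $\cA^{\pm1}$. So an element of $D_j$ of length $n$ in $M$ is represented in $\Pi_0$ with $O(n)$ syllables, uniformly in $j$. Apply Lemma \ref{names}(a).

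\emph{Proof of (c).} Membership is decidable by (b). Given $g,g'\notin D_j$, we show that $dgd'=g'$ has at most one solution with $d,d'\in D_j$, and that its existence is decidable.

If $g=\tau m\in B$, a solution requires $g'=\tau'm$. The equation becomes $d\tau(md'm^{-1})=\tau'$ with $md'm^{-1}\in D_j^m$, and Lemma \ref{names}(c),(d) applies.

If $g\notin B$, let $g_0,g_0'\in B$ be the first terms of reduced forms of $g$ and $g'$. A solution must satisfy $dg_0\in g_0'\sigma(Q)$. Applying $\pi$ determines the element of $\sigma(Q)$, so there is only one candidate for $d$.
\end{proof}

\section{Auxiliary Machines}\label{s:aux}

From now on $F=F(x_1,x_2,x_3,x_4,q,y_1,y_2)$. A \emph{block} is a finite sequence $(g_1,\dots,g_b)$ of words in $x_1,\dots,x_4$. Let $\sB$ be any program that prints blocks. When a block is printed, give its entries unused positive indices $l_1,\dots,l_b$, each at least the number of steps performed so far. With $g_0=\pi_0=1$, put
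\[\sigma_j=\pi_{j-1}g_{j-1}^{-1}g_j,\qquad\pi_j=\sigma_jW_{l_j}(y_1,y_2).\]
Letting the block vary, define three subgroups of $F$:
\begin{align*}
Z_1(\sB)&=\gen{q^{-1}\pi_j\ (j\text{ odd}),\ \pi_j\ (j\text{ even})},\\
Z_2(\sB)&=\gen{\pi_b},\\
\Lambda(\sB)&=\gen{W_{l_j}(y_1,y_2)}.
\end{align*}

\begin{lemma}\label{blocks}
Uniformly in $\sB$, membership in $Z_1(\sB)$ and $Z_2(\sB)$ is decidable, and $\Lambda(\sB)$ is effectively malnormal in $F(y_1,y_2)$. The displayed generators of $\Lambda(\sB)$ form a free basis.
\end{lemma}

\begin{proof}
The blocks having an index at most $n$ can be found by running $\sB$ for $n$ steps. In a reduced product of $q$ and the elements $\pi_{j-1}^{-1}\pi_j$, the middle third of every $W_{l_j}$ survives. So these elements form a free basis of a subgroup, and an element of length $n$ in that subgroup involves only indices at most $n$. The generators of $Z_i(\sB)$ are part of a second basis, obtained by changing basis block by block. Hence an element of $Z_i(\sB)$ of length $n$ lies in the finitely generated subgroup coming from the blocks just found. Membership there is decidable.

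For $\Lambda(\sB)$, apply Lemma \ref{names} to an abstract free group whose basis is named by the words $W_{l_j}(y_1,y_2)$. The quotient is $F(y_1,y_2)$.
\end{proof}

Let $F'$ be a copy of $F$, and form the doubles $D_i(\sB)=F*_{Z_i(\sB)}F'$ for $i=1,2$. They are torsion-free and have uniformly solvable word problem. Apply Lemma \ref{noisy} to all these groups, with their folding maps onto $F$, together with $\Gamma$ and its trivial map. This fixes $M$, $r$ and $c_0$, and hence all the parameters.

\section{The Ambient Group}\label{s:ambient}

\begin{lemma}\label{ambient}
There are a $C$-group $K=\gen{a_1,a_2}$, an injective endomorphism $\varphi$ of $K$ fixing $C$ pointwise, and a subgroup
\[H=E\times M\times M\le K,\qquad E=\varphi(K)*_C\bigl(C\times F(e_3,e_4)\bigr),\]
with the following properties. Here $E$ is generated by $e_1=\varphi(a_1)$, $e_2=\varphi(a_2)$, $e_3$ and $e_4$.
\begin{enumerate}[label=(\alph*)]
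\item $K/C$ is torsion-free and has solvable word problem. A word that is trivial in $K/C$ can be evaluated in $C$.
\item $|h|_H\le\varepsilon|h|_K$ for all $h\in H$.
\item $A=\gen{K,t\mid t^{-1}gt=\varphi(g)\ (g\in K)}$ is finitely presented.
\end{enumerate}
\end{lemma}

We write $\rho:F\to E$ for the homomorphism with $\rho(x_i)=e_i$ and $\rho(q)=\rho(y_i)=1$.

\begin{proof}
Let $X_C$ consist of a generator of $C$ if $k$ is finite, and of $-1$ and the primes if $k=\mathbb Q$. Let $X$ consist of $X_C$, letters $e_1,\dots,e_4,s$, and the generators of $M\times M$. Name the elements of $X$ by distinct words $W_l(a_1,a_2)$ with $l\ge\lambda$.

Call a $C$-group $K'=\gen{a_1,a_2}$ \emph{admissible} if $K'/C$ is torsion-free and
\begin{equation}\label{scalars}
W_\gamma(a_1,a_2)=\gamma=W_\gamma(W_{e_1},W_{e_2})\qquad(\gamma\in X_C).
\end{equation}
The quotient $K_0$ of $C\times F(a_1,a_2)$ by \eqref{scalars} is admissible. To see this, apply Lemma \ref{central} to $C$ with the family $X_C$. Then apply it to the resulting group, with its generators renamed $e_1,e_2$ and the family $X_C\cup\{e_1,e_2\}$.

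Let $\sB_0$ print the one-term blocks $\omega(x_1,x_2)$, where $\omega$ runs over the words
\[[W_\gamma,a_1],\qquad[W_\gamma,a_2],\qquad W_\gamma(W_{e_1},W_{e_2})W_\gamma^{-1}\qquad(\gamma\in X_C).\]
Given an admissible $K'$, form $E$ and $H$ with $K'=\gen{e_1,e_2}$ in place of $\varphi(K)$. Then $\rho$ kills $Z_2(\sB_0)$. So there is a homomorphism $\psi:D_2(\sB_0)\to E$ which equals $\rho$ on $F$ and is trivial on $F'$. Regard $D_2(\sB_0)$ as a subgroup of the first copy of $M$. Adjoin to $H$ a stable letter $s$ that centralizes $C$ and conjugates $l$ to $\psi(l)l$ for $l\in D_2(\sB_0)$. Apply Lemma \ref{central} to this group and the family $X$, and call the result $\mathcal K(K')$. It is admissible and contains $H$.

The groups $K_{m+1}=\mathcal K(K_m)$ form a chain of quotients. Their limit $K$ is admissible, is recursively presented, and satisfies $\mathcal K(K)=K$. This defines $\varphi$.

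By Lemmas \ref{names}(a) and \ref{rope}, $|h|_H\le(c_0+1)\cdot3|h|_K/\lambda$, which is (b). By Lemmas \ref{names}(b) and \ref{rope}, testing a non-empty word of length $n$ in $K/C$ reduces to testing words of length at most $6c_0n/\lambda<n$ in $\varphi(K)/C\cong K/C$. So the word problem is solved recursively. The value in $C$ is then found by enumerating relations. This proves (a).

For (c), take generators $a_1,a_2,t$ and regard each $x\in X$ as an abbreviation for its name. Impose the following finitely many relations:
\begin{itemize}
\item $t^{-1}a_it=e_i$, and the order of the torsion element of $X_C$;
\item the relators of $M\times M$, and commutation of its generators with $e_1,\dots,e_4$;
\item the action of $s$ on the generators of $D_2(\sB_0)$.
\end{itemize}
The rope trick gives $\omega(e_1,e_2)=1$ for every $\omega$, and conjugation by $t$ gives $\omega(a_1,a_2)=1$. So $a_1,a_2$ satisfy the relators of $K_0$. If they satisfy those of $K_m$, then so do $e_1,e_2$, and hence $a_1,a_2$ satisfy those of $K_{m+1}$. Thus we have presented $A$.
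\end{proof}

\section{The Main Machine}\label{s:main}

\subsection{Modules and frames}

A \emph{module} over a $C$-group is a $k$-vector space with a linear action in which $C$ acts by scalars. Free and induced modules are taken in this category. If $T\cap C=1$, induction from $T$ means induction from $C\times T$. We write $k[T/S]_0$ for the vectors with coefficient sum zero in the permutation module.

A \emph{frame} on a $K$-module assigns to each non-zero vector $u$ a finite non-empty set $\mu(u)\subseteq K/C$, in such a way that $\mu(gu)=g\mu(u)$. For example, the support is a frame on the free module of rank one.

\begin{lemma}\label{extend}
Let $S\le T\le K$ with $T\cap C=1$. Let $c$ be a cocycle on $S$ with values in a $K$-module $U$. Let $U[T]$ be obtained from $U$ by freely extending $c$ to a cocycle on $T$.
\begin{enumerate}[label=(\alph*)]
\item $U$ embeds in $U[T]$, with quotient $\Ind_T^Kk[T/S]_0$.
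\item A combination of terms $g_jc(t_j)$ that vanishes in the quotient is a combination of terms $g\,c(s)$ with $s\in S$. Up to scalars, $g$ and $gs$ can be taken among the elements $g_j$ and $g_jt_j$.
\item Suppose that $S$ is effectively malnormal in $T$ and that membership in $CT$ is decidable. Then the quotient has a computable frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Cocycles on $T$ are homomorphisms from the augmentation ideal $I_T$, with $c(t)$ the image of $t-1$. So $U[T]$ is the pushout of $\Ind_S^KI_S\to U$ along the injection $\Ind_S^KI_S\to\Ind_T^KI_T$. This gives (a).

A combination of the elements $g_jt_j-g_j$ vanishes in the quotient exactly when it is a combination of differences $gs-g$ of elements of its support. This gives (b).

For (c), fix a computable ordering of $T$. Every ordered pair of distinct cosets is $(tS,t\delta S)$ for a unique $t$, where $\delta$ is the first element of the appropriate double coset. A non-zero vector of $k[T/S]_0$ has at least two cosets in its support. Assign to it the set of elements $t$ arising from pairs in the support. In the induced module, take the union of the translates of these sets over all components.
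\end{proof}

\subsection{The equations}

Fix a block program $\sB$, and write $Z_i$, $D_i$, $\Lambda$ for its groups. Let $i_1$ and $i_2$ be the inclusions $F\le D_1\le M$ and $F\le D_2\le M$. Define embeddings into $H=E\times M\times M$ by
\[\hat f=(1,\,i_1f,\,i_2f),\qquad\alpha(m)=(1,\,m,\,i_2r(m)),\qquad\beta(m)=(\rho r(m),\,i_1r(m),\,m)\]
for $f\in F$ and $m\in M$. Then $\alpha(i_1f)=\hat f$ and $\beta(i_2f)=\rho(f)\hat f$.

Let $\cV$ be the finite set of symbols $v_0,v_1,\nu_1,\nu_2$ and $c_1(m),c_2(m)$, where $m$ runs over the generators of $M$. Consider any group with a homomorphism from $K$ and with elements labelled by $\cV$. The \emph{machine equations} are the following finitely many conditions.
\begin{enumerate}[label=(M\arabic*)]
\item The assignments $\tilde\alpha(m)=c_1(m)\alpha(m)$ and $\tilde\beta(m)=c_2(m)\beta(m)$ define homomorphisms on $M$.
\item For $f$ in the basis of $F$, we have $\tilde\alpha(i_1f)=c(f)\hat f$ and $\tilde\beta(i_2f)=c(f)\rho(f)\hat f$. Here $c(q)=v_1$, $c(y_j)=\nu_j$, and $c(x_j)$ is trivial.
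\item $\tilde\alpha=\alpha$ on $F'\le D_1$, and $\tilde\beta=\beta$ on $F'\le D_2$.
\end{enumerate}

\begin{lemma}\label{machine}
For each block $(g_1,\dots,g_b)$ printed by $\sB$, put $\epsilon_j=(-1)^{j-1}$ and $w_j=W_{l_j}(y_1,y_2)$. The machine equations imply
\begin{gather}
\tilde\alpha(i_1w_j)=\hat\sigma_j^{-1}v_1^{\epsilon_j}\hat\sigma_j\,\hat w_j,\label{noise}\\
\prod_{j=1}^b\rho(g_j)\,v_1^{\epsilon_j}\,\rho(g_j)^{-1}=1.\label{blockrel}
\end{gather}
\end{lemma}

\begin{proof}
Since $Z_1\le F'$ in $D_1$, the maps $\tilde\alpha$ and $\alpha$ agree on $Z_1$. So $\tilde\alpha(i_1\pi_j)$ equals $v_1\hat\pi_j$ for odd $j$, and $\hat\pi_j$ for even $j$. Comparing consecutive values gives \eqref{noise}.

By (M2), $\tilde\beta(i_2w_j)=\tilde\alpha(i_1w_j)$. Also $\beta(i_2\sigma_j)=\rho(g_j)\hat\sigma_j$. Substitute \eqref{noise} into $\tilde\beta(i_2\pi_b)$. The factors $\hat\sigma_j$ cancel, leaving the left side of \eqref{blockrel} times $\beta(i_2\pi_b)$. But $\tilde\beta$ and $\beta$ agree on $Z_2$, which contains $\pi_b$.
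\end{proof}

\subsection{The machine creates no other relations}

Let $\cF$ be the free $K$-module on $\cV$. In $\cF\rtimes K$ the machine equations become linear relations. Let $\cR_\sB\le\cF$ be the submodule they generate.

Let $U$ be an $E$-module with a vector $v_1$ such that $\sum_j\epsilon_j\rho(g_j)v_1=0$ for every printed block. Let $U^\sharp$ be the direct sum of $\Ind_E^KU$ and the free module on $\cV\setminus\{v_1\}$, modulo $\cR_\sB$.

\begin{lemma}\label{filtration}
There is a filtration $\Ind_E^KU=U_0\le U_1\le U_2\le U_3\le U_4=U^\sharp$. Its successive quotients are induced from
\[k[F(y_1,y_2)/\Lambda]_0,\qquad k[M/D_1]_0,\qquad k[M/D_2]_0,\]
and, last, free on $v_0$. They do not depend on $U$, and they have computable frames.
\end{lemma}

\begin{proof}
The words $w_j$, over all blocks, form a free basis of $\Lambda$. So $c(w_j)=\epsilon_j\hat\sigma_j^{-1}v_1$ defines a cocycle $\hat\Lambda\to U_0$. Extend it freely to the group $\gen{\hat y_1,\hat y_2}$, with $c(y_j)=\nu_j$, to obtain $U_1$.

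The values in (M2) now define two cocycles $F\to U_1$, one for the action through $\hat f$ and one for the action through $\rho(f)\hat f$. The first takes the value $v_1$ or $0$ on $\pi_j$, according as $j$ is odd or even, so it vanishes on $Z_1$. The second takes the value $\sum_j\epsilon_j\rho(g_j)v_1=0$ on $\pi_b$, so it vanishes on $Z_2$. Hence they extend by zero on $F'$ to cocycles on $\alpha(D_1)$ and $\beta(D_2)$.

Put $U_2=U_1[\alpha(M)]$ and $U_3=U_2[\beta(M)]$, and add a free summand on $v_0$. The resulting module is defined over $U_0$ by $\cR_\sB$ and the prescribed values $c(w_j)$. By \eqref{noise}, these values follow from $\cR_\sB$. So the module is $U^\sharp$.

The remaining claims follow from Lemma \ref{extend}. Its membership hypothesis holds by Lemma \ref{ambient}(a),(b).
\end{proof}

The \emph{size} of a term $gv\in\cF$, with $v\in\cV$, is $|g|_K$ if $v=v_0$ and $|g|_K+N$ otherwise. The size $\|u\|$ of a vector, or $\|\cU\|$ of a finite-dimensional subspace, is the largest size of a term occurring in it.

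\begin{lemma}\label{rewrite}
Let $\cU\le\cF$ be finite-dimensional with $\|\cU\|=n$. The following can be computed without reference to $U$.
\begin{enumerate}[label=(\alph*)]
\item For $u\in\cU$, its highest non-zero image in the quotients of Lemma \ref{filtration}, if it has one.
\item The subspace $\cU_0\leq\cU$ of vectors that map into $U_0$.
\item Elements $g_i\in K$ in distinct cosets of $E$, and an expression modulo $\cR_\sB$ for each vector of $\cU_0$ as a combination of terms $g_i\eta v_1$ with $\eta\in E$ and
\[|\eta|_E\le s(n):=3c_0(2\varepsilon n+1).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Work down the filtration. At each level, the image in the quotient can be computed, and linear algebra finds the vectors whose image is zero. Lemma \ref{extend}(b) rewrites these in the generators of the level below. It remains to bound $|\eta|_E$.

All relations used are translates of relations over $H$, so each coset of $H$ can be treated separately. Take as origin a group element occurring in that coset. By Lemma \ref{ambient}(b), all terms then have the form $hv$ with $|h|_H\le n'=2\varepsilon n$.

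Eliminating the symbols $c_2(m)$ produces terms $h\,c_2(d)$ with $d\in D_2$. Here $|d|_M\le2(n'+1)$, and the $E$-coordinate of $h$ has length at most $n'+1$. Expand $c_2(d)$ along a word for $d$ in the generators of $D_2$, of length at most $2c_0(n'+1)$. The resulting terms have $E$-coordinates of length at most $3c_0(n'+1)$. The later steps multiply only by elements of $\alpha(M)$, which have trivial $E$-coordinate.
\end{proof}

\section{The Modules Associated to a Program}\label{s:modules}

\subsection{Merging orbits}

Let $\sP$ be any program that prints pairs consisting of a vector $u\in\cF$ and an integer. We make a list of vectors $u_l$, indexed by $0$ and a set $I$ of positive integers.
\begin{itemize}
\item Put $u_0=v_0$.
\item Next list the \emph{initial vectors} $v+\gamma_vv_0$ for $v\in\cV\setminus\{v_0\}$. Here $\gamma_v=1+a_1+\dots+a_1^j$, with a different $j\ge1$ for each $v$.
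\item Then list the vectors printed by $\sP$.
\end{itemize}
Each new index $l$ is the least integer exceeding the earlier indices and $\|u_l\|$. For a printed vector it must also exceed the accompanying integer and the number of steps performed. So, whatever $\sP$ does, a bounded simulation of $\sP$ decides whether $l\in I$ and finds $u_l$.

Put $f_l=e_3^le_4e_3^{-l}$ and $E_0=\varphi(K)*_C(C\times F(f_l:l\in\mathbb Z))\le E$. Define a linear map $\iota:\cF\to\cF$ by $\iota(gu)=\varphi(g)\iota(u)$, by $\iota(v_0)=v_1$, and by $\iota(u_l)=f_lv_1$ for the initial vectors. Its image lies in the $E$-submodule generated by $v_1$.

Let $\sB$ print the following blocks:
\begin{enumerate}[label=(B\arabic*)]
\item every block with $\sum_j\epsilon_j\rho(g_j)v_1=0$ in $\cF$;
\item for each $l\in I$, a block with $\sum_j\epsilon_j\rho(g_j)v_1=f_lv_1-\iota(u_l)$.
\end{enumerate}
Blocks as in (B2) exist because $\rho$ is onto and $E$ contains the scalars. The program $\sB$ is computable from $\sP$.

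For a submodule $\cR\le\cF$, let $\cR^+$ be the submodule generated by
\[\cR_\sB,\qquad\iota(\cR),\qquad f_lv_1-\iota(u_l)\quad(l\in I).\]
Call $\cR$ \emph{valid} if it contains none of the vectors $u_l$ with $l\in I\cup\{0\}$.

Regard $\cF/\cR$ as a $\varphi(K)$-module, writing $\iota(u)$ for the class of $u$. Let $U_\cR$ be the module induced from it to $E_0$, modulo the relations $f_l\iota(v_0)=\iota(u_l)$ for $l\in I$. Then $\Ind_{E_0}^EU_\cR$ satisfies all the block relations. The initial vectors show that it is generated by $v_1=\iota(v_0)$. Comparing presentations gives
\begin{equation}\label{step}
\cF/\cR^+=\bigl(\Ind_{E_0}^EU_\cR\bigr)^\sharp,\qquad U_0=\bigoplus_{gE_0}gU_\cR.
\end{equation}

Consider the Bass--Serre tree of $E_0$. It has vertices $\eta\varphi(K)$, and an edge from $\eta\varphi(K)$ to $\eta f_l\varphi(K)$ for each $\eta\in E_0/C$ and $l\in\mathbb Z$. Each vertex carries a copy of $\cF/\cR$. An edge with $l\in I$ carries the relator $\eta f_l\iota(v_0)-\eta\iota(u_l)$, which identifies a line at its origin with a line at its terminus. The other edges carry nothing. The module $U_\cR$ is the sum of the vertex spaces modulo the edge relators.

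\begin{lemma}\label{tree}
Let $\cR$ be valid.
\begin{enumerate}[label=(\alph*)]
\item If a sum of vectors at the vertices of a subtree vanishes in $U_\cR$, it is a combination of the relators of edges of that subtree. In particular, vertex spaces embed.
\item A non-zero vector lying in two vertex spaces spans the line of every edge between them.
\item A vector lying in no vertex space is carried by a unique minimal subtree. This subtree is found from any finite carrying subtree by pruning leaves whose component lies in the line of the adjacent edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a combination of relators involves edges outside the subtree, and take one farthest from it. By validity, the combination has a non-zero component at the far end of this edge. This proves (a), and (b) follows by applying (a) to a path.

For (c), let $Y$ be a finite carrying subtree that cannot be pruned, and let $Y'$ be another carrying subtree. If $Y\not\subseteq Y'$, some leaf of $Y$ outside $Y'$ is a leaf of the convex hull of $Y\cup Y'$. By (a) this leaf can be pruned, a contradiction.
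\end{proof}

\subsection{Deciding linear relations}

\begin{lemma}\label{local}
Let $\cU\le\cF$ be finite-dimensional. If $\|\cU\|<N$, then $\cR^+\cap\cU=0$ for every valid $\cR$. Otherwise one can compute from $\sP$ a finite-dimensional $\cU'\le\cF$ with $\|\cU'\|<\|\cU\|$, and a subspace $\Delta\le\cU\times(\cU')^m$, such that for every valid $\cR$
\[\cR^+\cap\cU=\{u:(u,u_1',\dots,u_m')\in\Delta\text{ for some }u_i'\in\cR\cap\cU'\}.\]
\end{lemma}

\begin{proof}
If $\|\cU\|<N$, only the free generator $v_0$ occurs. Otherwise put $n=\|\cU\|$ and apply Lemma \ref{rewrite} to a basis of $\cU_0$. Group the resulting terms by cosets of $E_0$, taking an occurring element as origin in each coset. The terms become $\eta\iota(v_0)$ with $\eta\in E_0$ and $|\eta|_E\le2s(n)$.

In each coset take the convex hull of the corresponding vertices. By \eqref{step} and Lemma \ref{tree}(a), a vector lies in $\cR^+$ exactly when it lies in $\cU_0$ and the following holds. After adding some combination of the edge relators of these hulls, each vertex component lies in $\cR$. This describes $\Delta$.

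Represent each vertex by the corresponding prefix of a normal form. Its component is then a combination of vectors $\kappa u_l$, where $\kappa$ is trivial or a syllable of some $\eta$, and $l\leq 2s(n)$. Since $\|u_l\|\le l$, these vectors have size at most
\[4s(n)=24c_0\varepsilon n+12c_0\le0.98\,n.\qedhere\]
\end{proof}

Define a subspace $T(\cU)\le\cU$ by recursion on size. Put $T(\cU)=0$ if $\|\cU\|<N$. Otherwise use the formula of Lemma \ref{local} with $T(\cU')$ in place of $\cR\cap\cU'$. This computation halts for every $\sP$, and it is monotone in $T(\cU')$.

Let $\cR_0=0$ and $\cR_{m+1}=\cR_m^+$. These submodules increase, and their union satisfies $\cR_\infty^+=\cR_\infty$. Put $V=\cF/\cR_\infty$.

\begin{lemma}\label{decide}
Suppose that every vector $u$ printed by $\sP$ satisfies $u\notin T(ku)$. Then $\cR_\infty$ is valid, and $T(\cU)=\cR_\infty\cap\cU$ for every $\cU$. Moreover, $\iota$ induces an injection $V\to V$.
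\end{lemma}

\begin{proof}
The condition $u\notin T(ku)$ also holds for $v_0$ and the initial vectors, since these have non-zero $v_0$-part. We show by induction on $m$ that $\cR_m$ is valid and that $\cR_m\cap\cU\le T(\cU)$ for all $\cU$. This is clear for $m=0$. Given it for $m$, Lemma \ref{local} and monotonicity give the inclusion for $m+1$. Taking $\cU=ku_l$ then gives validity.

Hence $\cR_\infty$ is valid. Now Lemma \ref{local} applies with $\cR=\cR^+=\cR_\infty$, and induction on size gives $T(\cU)=\cR_\infty\cap\cU$. Injectivity follows from \eqref{step} and Lemma \ref{tree}(a).
\end{proof}

\section{Orbits}\label{s:orbits}

Assume the hypothesis of Lemma \ref{decide}. By \eqref{step}, a non-zero vector $u\in V$ is of exactly one of the following types, and its type is $K$-invariant.
\begin{enumerate}[label=(\Roman*)]
\item $u\notin U_0$.
\item $u\in U_0$, and some component of $u$ in \eqref{step} lies in no vertex space.
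\item $u=\sum_{i=1}^mg_i\iota(u_i')$, where $m\ge2$, the $u_i'$ are non-zero, and the cosets $g_iE_0$ are distinct.
\item $u=g_1\iota(u_1')$.
\end{enumerate}
We call vectors of type (IV) \emph{old} and the others \emph{new}. Using $T$, Lemma \ref{rewrite} and pruning, we can compute the type of a vector given in $\cF$. In types (III) and (IV), the proof of Lemma \ref{local} gives representatives with $\|u_i'\|<\|u\|$.

\subsection{The program}

The following recursive procedure takes $u\in\cF$, non-zero in $V$. It returns $\eta\in E_0$ and $d\ge1$ such that
\begin{equation}\label{witness}
\iota(u)=\eta\,\iota^d(v_0)\quad\text{in }V.
\end{equation}
For a new vector it first computes a finite non-empty set $\mu(u)\subseteq K/C$.
\begin{itemize}
\item In type (I), $\mu(u)$ is the frame of the highest non-zero image of $u$.
\item In type (II), take every component $gw$ for which $w$ lies in no vertex space, and every edge $(\eta,l)$ of the minimal subtree of $w$. Let $\mu(u)$ be the set of the resulting elements $g\eta$.
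\item In types (III) and (IV), apply the procedure to each $u_i'$. This gives
\[u=\sum_ih_i\,\iota^{d_i}(v_0),\qquad h_i\in g_iE_0,\quad d_i\geq1.\]
In type (IV), return $(\varphi(h_1),d_1+1)$. In type (III), let $\mu(u)=\{h_1,\dots,h_m\}$.
\end{itemize}
If $u$ is new, compare it with each vector $u_l$ listed so far. Only finitely many $g\in K/C$ satisfy $g\mu(u_l)=\mu(u)$. Use $T$ to test whether some lift of one of them satisfies $gu_l=u$. If so, return $(\varphi(g)f_l,1)$, omitting $f_l$ when $l=0$.

If there is no match, check that $u\notin T(ku)$. Print $u$ together with the largest length of an element of $\mu(u)$, and store $\mu(u)$. Find the index $l$ of this output by simulating $\sP$, and return $(f_l,1)$.

Consider the program that runs through all $u\in\cF$ and applies this procedure whenever $u\notin T(ku)$. Its text depends computably on $\sP$. By Kleene's recursion theorem \cite[\S11.2]{Rog}, there is a program $\sP$ that prints the same outputs as the program built from $\sP$. Fix this $\sP$.

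It satisfies the hypothesis of Lemma \ref{decide}, because it checks that hypothesis before printing. So $T$ is correct. By induction on size, the procedure always terminates and \eqref{witness} holds. Thus \eqref{witness} is solvable for every non-zero $u\in V$. All the vectors $u_l$ are new.

\subsection{Freeness}

\begin{lemma}\label{free}
If $g\in K$ and $g\,\iota^d(v_0)=\iota^{d'}(v_0)$ with $d,d'\ge0$, then $g=1$ and $d=d'$.
\end{lemma}

\begin{proof}
A \emph{coincidence} is an equation $gu_i=u_j$ in $V$, with $g\in K$, in which $i\ne j$ or $g\ne1$. Its \emph{height} is $\max(|g|_K,i,j)$. Let $\omega$ be the least height of a coincidence, or $\infty$ if there is none.

\smallskip
\emph{Claim.} Let $\eta\in E_0$ with $|\eta|_E<\omega$. If $\eta\,\iota^d(v_0)=\iota^{d'}(v_0)$ with $d,d'\ge1$, then $\eta=1$ and $d=d'$.

\smallskip
By Lemma \ref{tree}(b), this vector spans the line of every edge on the path from $\varphi(K)$ to $\eta\varphi(K)$. Suppose that the path has an edge, labelled $l$. At the origin of this edge the vector is a translate of $u_l$.

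If the path continues through that vertex, the vector is also a translate of $v_0$ or of some $u_{l'}$, coming from the next edge. If the path ends there, it is a translate of $\iota^{d-1}(v_0)$ or $\iota^{d'-1}(v_0)$, and this must be $v_0$ because $u_l$ is new. In either case we obtain a coincidence. Up to a scalar and inversion, its group element is trivial or a syllable of $\eta$. So its height is at most $|\eta|_E$, which is impossible.

Hence $\eta=\varphi(g)$ and $g\,\iota^{d-1}(v_0)=\iota^{d'-1}(v_0)$. If $d$ or $d'$ is $1$, then both are, since $v_0$ is new. Then $g=1$, since $v_0$ generates a free summand. Otherwise both vectors lie in the component $U_{\cR_\infty}$ of \eqref{step}, so $g\in E_0$. We have $|g|_E\le\varepsilon|g|_K\le|\eta|_E$, and the Claim follows by induction on $d$.

\smallskip
Now suppose that $gu_i=u_j$ is a coincidence of height $\omega$, with $i\le j$. The two vectors have the same type. We show that $g\mu(u_i)=\mu(u_j)$. In types (I) and (II) this holds because $\mu$ is equivariant.

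In type (III), $g$ matches the components of the two vectors. Each match has the form $gh\,\iota^d(v_0)=h'\iota^{d'}(v_0)$, with $h\in\mu(u_i)$, $h'\in\mu(u_j)$ and $\eta=h'^{-1}gh\in E_0$. The choice of indices gives $|h|_K\le i$ and $|h'|_K\le j$. So $|\eta|_E\le3\varepsilon\omega<\omega$, and $\eta=1$ by the Claim. Thus $g\mu(u_i)=\mu(u_j)$ here too.

If $i=j$, then $g$ permutes a finite subset of the torsion-free group $K/C$. So $g$ is a scalar, and hence $g=1$. If $i<j$ and $u_j$ is initial, the two frames have different cardinalities. If $i<j$ and $u_j$ was printed, the procedure would have found the match instead of printing. Each case is a contradiction.

Therefore $\omega=\infty$. To finish, apply $\iota$ to the equation in the statement and use the Claim.
\end{proof}

\section{Proof of Theorem A}\label{s:proof}

Let $A$ be the group of Lemma \ref{ambient}. It is infinite and finitely presented, and it contains $M$, hence $\Gamma$. Let $V_\infty$ be the direct limit of $V\xrightarrow{\iota}V\xrightarrow{\iota}\cdots$. Then $A$ acts linearly on $V_\infty=\bigcup_mt^mV$, with $t^{-1}$ acting on $V$ as $\iota$.

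\subsection{The action}

A non-zero vector of $V_\infty$ has the form $t^mu$ with $u\in V$. By \eqref{witness}, $t^{-1}u=\eta t^{-d}v_0$. So $A$ is transitive on non-zero vectors.

Every element of $A$ has the form $t^{d'}gt^{-d}$ with $g\in K$ and $d,d'\ge0$. If it fixes $v_0$, then $g\iota^d(v_0)=\iota^{d'}(v_0)$. By Lemma \ref{free} it is trivial. This proves (1).

\subsection{Finite presentation}

Let $G$ be obtained from a finite presentation of $A$ by adding the generators $\cV$ and the following finitely many relations:
\begin{enumerate}[label=(G\arabic*)]
\item the machine equations;
\item for each $v\in\cV$, a relation setting $t^{-1}vt$ equal to a product of $E$-conjugates of $v_1^{\pm1}$ that spells $\iota(v)$;
\item $\gamma v_1\gamma^{-1}=v_1^{-1}$, where $\gamma\in C$ is the scalar $-1$.
\end{enumerate}
These relations hold in $V_\infty\rtimes A$, so $G$ maps onto that group. We show that this map is injective.

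Let $J_E\le G$ be generated by the $E$-conjugates of $v_1$. By (G3), any word in these conjugates can be put in the alternating form of \eqref{blockrel}. By Lemma \ref{machine} and (B1), every such word that vanishes in the free $E$-module on $v_1$ is trivial in $G$. So $J_E$ is a quotient of that module. In particular it is abelian, and $C$ acts on it by scalars.

Let $J\le G$ be generated by the $K$-conjugates of $\cV$. By (G2), $t^{-1}Jt\le J_E\le J$. Since $t$ centralizes $C$, it follows that $J$ is a $K$-module, say $J=\cF/\cR$.

By (G1), $\cR$ contains $\cR_\sB$. By Lemma \ref{machine} and (B2), it contains each $f_lv_1-\iota(u_l)$. By (G2), it contains $\iota(\cR)$. Thus $\cR^+\le\cR$, and so $\cR_\infty\le\cR$. Hence the natural map $J\to V$ is an isomorphism.

Finally, $\bigcup_mt^mJt^{-m}$ is the normal closure of $\cV$ in $G$. It maps isomorphically onto $V_\infty$, and the quotient of $G$ by it is $A$. Therefore $G\cong V_\infty\rtimes A$. This proves (2) and completes the proof of Theorem A. \qed

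\end{document}
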